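\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand\kk{\Bbbk}
\newcommand\M{\mathcal{M}}
\newcommand\cro{\operatorname{cr}}
\newcommand\res{\operatorname{res}}
\newcommand\Hilb{\operatorname{Hilb}}
\newcommand\ch{\operatorname{char}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{defn}{Definition}

\title{Cohen--Macaulay arrangements from the uncrossing order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A perfect matching of $2n$ points defines a linear subspace, obtained by setting matched coordinates equal. Etingof, Gorsky and Losev proved with rational Cherednik algebras that the union of all these subspaces is Cohen--Macaulay in characteristic zero.

We show that, in any characteristic other than $2$, the union over an arbitrary upper set of the uncrossing order is Cohen--Macaulay, and that its $h$-vector counts the matchings of this set by crossings. The full union is Cohen--Macaulay over every field. In particular, the Touchard--Riordan numbers and the rank numbers of the poset of circular planar electrical networks are $h$-vectors of explicit arrangements. The main tool is a version of the Matrix Ansatz in which each step is a short exact sequence. We also obtain Schubert-like classes with a Chevalley rule, and we show that the Betti numbers depend on the characteristic.
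\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

We begin with some definitions. Let $\M_n$ be the set of perfect matchings of $[2n]=\{1,\dots,2n\}$, drawn as chord diagrams in a disk. For $a<b<c<d$, the chords $ac$ and $bd$ \emph{cross}, whereas $ab$ and $cd$ do not, and neither do $ad$ and $bc$. Let $\cro(\pi)$ be the number of crossing pairs of chords of $\pi$, and let
\[
\ell(\pi)=\binom n2-\cro(\pi)
\]
be the number of noncrossing pairs.

A \emph{move} replaces two noncrossing chords by the two crossing chords with the same four endpoints. We write $\sigma\le\pi$ if $\pi$ can be reached from $\sigma$ by moves. This is the \emph{uncrossing order}, which arises in the theory of electrical networks \cite{ALT,HK,Lam}. A subset of $\M_n$ is an \emph{upper set} if it is closed under moves. An important example is the \emph{electrical poset} $EP_n$ of Alman, Lian and Tran \cite{ALT}. It consists of the matchings in which no interval $\{2i,2i+1,\dots,2j-1\}$ with $1\le i<j\le n$ is a union of chords.

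Let $\kk$ be a field. For $\pi\in\M_n$, let $I_\pi\subset\kk[z_1,\dots,z_{2n}]$ be the ideal generated by the differences $z_i-z_j$, where $ij$ is a chord of $\pi$. It defines a subspace $L_\pi$ of dimension $n$. For a nonempty set $U\subset\M_n$, the coordinate ring of the arrangement $\bigcup_{\pi\in U}L_\pi$ is
\[
A_U=\kk[z_1,\dots,z_{2n}]\Big/\bigcap_{\pi\in U}I_\pi .
\]
We write $A$ for $A_{\M_n}$. For example, when $n=2$ the full arrangement is made of three planes in $\kk^4$ through a common line.

The following is known.
\begin{itemize}
\item In characteristic zero, $A$ is Cohen--Macaulay. This is a case of a theorem of Etingof, Gorsky and Losev \cite{EGL}, whose proof uses rational Cherednik algebras. The same theory gives the Hilbert series and the minimal free resolution of $A$, see \cite{BGS,BNS,EGL}.
\item Brookner, Corwin, Etingof and Sam \cite{BCES} studied which other arrangements invariant under the symmetric group are Cohen--Macaulay, and found that many are not.
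\item The theorem of \cite{EGL} does not extend to positive characteristic in general. Yanagawa \cite{Yan} showed that some of the arrangements it covers fail to be Cohen--Macaulay in characteristic $2$.
\end{itemize}
It is therefore natural to ask whether the result on $A$ needs characteristic zero, whether it needs the symmetry, and what the $h$-vector counts. Our main theorem answers these three questions.

\begin{thm}\label{main}
Suppose that $\ch\kk\ne2$, and let $U\subset\M_n$ be a nonempty upper set. Then $A_U$ is Cohen--Macaulay of dimension $n$, and
\[
\Hilb(A_U;t)=\frac{1}{(1-t)^n}\sum_{\pi\in U}t^{\ell(\pi)}.
\]
\end{thm}

For example, the numerators for $\M_3$ and $EP_4$ are
\[
1+3t+6t^2+5t^3,\qquad 1+4t+10t^2+16t^3+14t^4+6t^5+t^6 .
\]
For $U=\M_n$ the numerator is the Touchard--Riordan polynomial \cite{Rio,Tou} read backwards.

The proof has two parts. In Section~\ref{ansatz} we compute the Hilbert series of $A$, by lifting the Matrix Ansatz for crossings to a family of graded rings. In Section~\ref{classes} we use this series to construct the following classes. Let $D_\pi$ be the product of the forms $z_a-z_{a'}$ over all noncrossing pairs of chords of $\pi$, where $a<a'$ are the smaller endpoints of the two chords. Its degree is $\ell(\pi)$.

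\begin{thm}\label{schubert}
Suppose that $\ch\kk\neq2$. For each $\pi\in\M_n$ there is a unique homogeneous $S_\pi\in A$ of degree $\ell(\pi)$ that restricts to $D_\pi$ on $L_\pi$ and to $0$ on $L_\sigma$ for all $\sigma\not\le\pi$. For each chord $ij$ of $\pi$ we have
\begin{equation}\label{chev}
(z_i-z_j)\,S_\pi=\sum_\sigma\pm S_\sigma ,
\end{equation}
where $\sigma$ runs over the matchings with $\cro(\sigma)=\cro(\pi)-1$ from which $\pi$ is obtained by one move creating the chord $ij$.
\end{thm}

In Section~\ref{equations} we find the equations of the full arrangement and treat characteristic $2$. Let $F(x)=\prod_{i=1}^{2n}(x-z_i)$. When $\ch\kk\ne2$, let $G(x)$ be the unique monic polynomial of degree $n$ such that $F-G^2$ has degree less than $n$. Let $C_m$ denote the $m$th Catalan number.

\begin{thm}\label{eqs}
The ring $A$ is Cohen--Macaulay over every field. Moreover, the ideal $I=\bigcap_{\pi\in\M_n}I_\pi$ has the following description, where $p=\ch\kk$.
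\begin{enumerate}
\item If $p\ne2$, it is generated by $G(z_1),\dots,G(z_{2n})$ and the coefficients of $F-G^2$.
\item If $p=0$ or $p>2n$, it is generated by $G(z_1),\dots,G(z_{2n})$.
\item If $p$ is an odd prime dividing $C_{n-1}$, it is not generated in degree $n$.
\item If $p=2$, it is generated by the elementary symmetric polynomials $e_1,e_3,\dots,e_{2n-1}$.
\end{enumerate}
\end{thm}

Two of our techniques have close precedents. The induction of Section~\ref{ansatz} is similar to that of Garsia and Procesi \cite{GP} for the cohomology rings of Springer fibres, whose equivariant versions are coordinate rings of related arrangements \cite{GM}. The divisibility argument of Section~\ref{classes} is the standard one for flow-up classes in equivariant cohomology, see \cite{KT}.

We should also state the limits of this work. We know of no place where Theorem~\ref{main} was conjectured. The published conjecture closest to it is that $EP_n$ is rank-unimodal \cite[Conjecture 4.3.3]{ALT}, and we do not prove that conjecture. Section~\ref{open} shows that it would follow from a Lefschetz property of $A_{EP_n}$, and lists some other problems.

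\section{The uncrossing order}

A \emph{cut} is a segment joining two points of the boundary circle, neither of which is one of the four points involved in the move under consideration.

\begin{lem}\label{cut}
A move does not decrease the number of chords crossed by a cut. Consequently, a move strictly increases $\cro$. If it increases $\cro$ by exactly $1$, then every other chord crosses as many of the two new chords as of the two old ones.
\end{lem}

\begin{proof}
The cut splits the four points into two cyclic intervals. If their sizes are $0$ and $4$, it crosses neither chord, before or after the move. If the sizes are $1$ and $3$, it crosses one chord before and one after. If the sizes are $2$ and $2$, it crosses both new chords. This proves the first statement.

Now apply it to each of the other $n-2$ chords. Since the two new chords cross each other and the two old ones do not, the remaining statements follow.
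\end{proof}

Thus $\le$ is a partial order, and $\sigma<\pi$ implies $\ell(\sigma)>\ell(\pi)$. An interval is a union of chords exactly when the cut separating it from its complement crosses no chord. So Lemma~\ref{cut} also shows that $EP_n$ is an upper set.

\section{A Matrix Ansatz for graded rings}\label{ansatz}

\subsection{Partial matchings}

Let $N=2g+k$ with $g,k\ge0$, and let $\M(N,k)$ be the set of matchings of $[N]$ with $g$ chords and $k$ singletons. For such a matching, $\cro(\pi)$ counts the crossing pairs of chords together with the pairs formed by a chord $ij$ and a singleton lying between $i$ and $j$. Let
\[
\ell(\pi)=\binom g2+gk-\cro(\pi),\qquad m_{N,k}(t)=\sum_{\pi\in\M(N,k)}t^{\ell(\pi)} .
\]
We set $m_{N,k}=0$ if $k<0$ or $k>N$, and we write $[k]_t=1+t+\dots+t^{k-1}$.

\begin{lem}\label{rec}
We have $m_{0,0}=1$ and, for $N\ge1$,
\begin{equation}\label{eq:rec}
m_{N,k}=t^g\,m_{N-1,k-1}+[k+1]_t\,m_{N-1,k+1}.
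\end{equation}
\end{lem}

\begin{proof}
Adding $N$ as a singleton to an element of $\M(N-1,k-1)$ leaves $\cro$ unchanged and increases $\binom g2+gk$ by $g$.

Otherwise $N$ is joined to a singleton of an element of $\M(N-1,k+1)$. If this singleton has $i$ singletons on its right, where $0\le i\le k$, then $\cro$ increases by $i$. Since
\[
\binom g2+gk-\binom{g-1}2-(g-1)(k+1)=k,
\]
the statistic $\ell$ increases by $k-i$.
\end{proof}

This recurrence is classical \cite{ISV}. Written for $\cro$, it says that crossings are counted by the entries of $(X+Y)^N$, where $X_{k,k+1}=[k+1]_q$, $Y_{k+1,k}=1$, and all other entries are zero. These matrices satisfy $XY-qYX=I$, the simplest relation of Matrix Ansatz type \cite{DEHP}. We now realize the two terms of \eqref{eq:rec} as an ideal and a quotient of one ring.

\subsection{The rings $B_{N,k}$}

In this subsection the field $\kk$ is arbitrary.

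\begin{defn}
Let $R_{N,k}=\kk[z_1,\dots,z_N,a_1,\dots,a_k,b_1,\dots,b_g]$, with $\deg z_i=1$ and $\deg a_i=\deg b_i=i$. Put
\[
F=\prod_{i=1}^N(x-z_i),\qquad H=x^k+a_1x^{k-1}+\dots+a_k,\qquad G=x^g+b_1x^{g-1}+\dots+b_g .
\]
Let $B_{N,k}$ be the quotient of $R_{N,k}$ by the coefficients of $F-HG^2$ and the elements $H(z_i)G(z_i)$ for $1\le i\le N$.
\end{defn}

For $\pi\in\M(N,k)$, let $P_\pi$ be the quotient of $\kk[z_1,\dots,z_N]$ by the differences $z_i-z_j$, where $ij$ is a chord. It is a polynomial ring in $g+k$ variables. There is a graded homomorphism $\res_\pi\colon B_{N,k}\to P_\pi$ that fixes the $z_i$ and sends
\[
H\mapsto\prod_{\text{singletons }i}(x-z_i),\qquad G\mapsto\prod_{\text{chords }ij}(x-z_i).
\]

\begin{prop}\label{B}
The maps $\res_\pi$, for $\pi\in\M(N,k)$, are jointly injective, and
\[
\Hilb(B_{N,k};t)=\frac{m_{N,k}(t)}{(1-t)^{g+k}}.
\]
\end{prop}

We prove this by induction on $N$, starting from $B_{0,0}=\kk$. Let $N\ge1$, and write
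\[
B=B_{N,k},\qquad z=z_N,\qquad \gamma=G(z),\qquad F=(x-z)F'.
\]
Primes never denote derivatives here. We will repeatedly use two facts, valid over any commutative ring: a polynomial vanishing at $z$ is divisible by $x-z$, and $x-z$ is not a zero divisor. The next two lemmas assume the proposition for $N-1$.

\begin{lem}\label{quot}
If $g=0$ then $B/\gamma B=0$. If $g\ge1$, then $B/\gamma B$ is a free $B_{N-1,k+1}$-module with basis $1,z,\dots,z^k$. Moreover, $\gamma B$ is the common kernel of the maps $\res_\pi$ for which $N$ is not a singleton of $\pi$.
\end{lem}

\begin{proof}
If $g=0$ then $\gamma=1$, and there is no such $\pi$. So let $g\ge1$.

Modulo $\gamma$ we can write $G=(x-z)G'$. The ring $R_{N,k}/(\gamma)$ is then the polynomial ring in the $z_i$, the $a_i$ and the coefficients of $G'$. Put $H'=(x-z)H$. We have
\[
F-HG^2=(x-z)(F'-H'G'^2),\qquad HG=H'G'.
\]
The coefficients of $F-HG^2$ therefore generate the same ideal as those of $F'-H'G'^2$, and the relation $H(z)G(z)=0$ is automatic. To give $z$ and a monic $H$ of degree $k$ is the same as to give a monic $H'$ of degree $k+1$ and a root $z$ of it. Hence
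\[
B/\gamma B\cong B_{N-1,k+1}[z]/(H'(z)),
\]
which has the stated basis.

By induction, this ring embeds in the product over $\pi'\in\M(N-1,k+1)$ of the rings
\[
P_{\pi'}[z]\Big/\Big(\prod_{\text{singletons }j}(z-z_j)\Big).
\]
A polynomial of degree at most $k$ over the domain $P_{\pi'}$ that vanishes at the $k+1$ distinct elements $z_j$ is zero. So the evaluations $z\mapsto z_j$ are jointly injective. They are exactly the maps $\res_\pi$, where $\pi$ is obtained from $\pi'$ by adding the chord $jN$.
\end{proof}

\begin{lem}\label{sub}
If $k=0$ then $\gamma B=0$. If $k\ge1$, then $\gamma B$ is isomorphic to $B_{N-1,k-1}[z]$ with degrees raised by $g$. Moreover, the maps $\res_\pi$ for which $N$ is a singleton of $\pi$ are jointly injective on $\gamma B$.
\end{lem}

\begin{proof}
We have $H(z)\gamma=0$ in $B$. If $k=0$ then $H=1$, so $\gamma=0$.

Let $k\ge1$. Then $\gamma B$ is a cyclic module over $R_{N,k}/(H(z))$. Writing $H=(x-z)H'$ identifies this ring with $R_{N-1,k-1}[z]$. We show that the defining relations of $B_{N-1,k-1}$ annihilate $\gamma$.

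In $B/H(z)B$, cancelling $x-z$ from $F=HG^2$ gives $F'=H'G^2$. So the coefficients of $F'-H'G^2$ annihilate $\gamma$.

For the other relations, note that $HG$ vanishes at $z$, so $HG=(x-z)K$ for some $K\in B[x]$. Modulo $H(z)$ we have $K=H'G$. It thus suffices to prove that $\gamma K(z_i)=0$ for $i<N$. Cancelling $x-z$ from $F=HG^2$ in $B[x]$ gives $F'=KG$. Evaluating this identity and $HG=(x-z)K$ at $z_i$, we obtain
\[
G(z_i)K(z_i)=0,\qquad (z_i-z)K(z_i)=0.
\]
Since $\gamma-G(z_i)$ is a multiple of $z-z_i$, it follows that $\gamma K(z_i)=0$.

Multiplication by $\gamma$ therefore defines a surjection $B_{N-1,k-1}[z]\to\gamma B$. Let $\pi$ be obtained from $\pi'\in\M(N-1,k-1)$ by adding the singleton $N$. The composite of the surjection with $\res_\pi$ is
\[
f\longmapsto \res_{\pi'}(f)\prod_{\text{chords }ij}(z-z_i)\in P_{\pi'}[z].
\]
These composites are jointly injective, by induction and because $P_{\pi'}[z]$ is a domain. This proves both statements.
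\end{proof}

\begin{proof}[Proof of Proposition~\ref{B}]
An element killed by every $\res_\pi$ lies in $\gamma B$ by Lemma~\ref{quot}, and is then zero by Lemma~\ref{sub}. The exact sequence $0\to\gamma B\to B\to B/\gamma B\to0$ gives
\[
\Hilb(B;t)=\frac{t^g}{1-t}\cdot\frac{m_{N-1,k-1}}{(1-t)^{g+k-1}}+[k+1]_t\,\frac{m_{N-1,k+1}}{(1-t)^{g+k}}.
\]
We conclude with Lemma~\ref{rec}.
\end{proof}

\begin{prop}\label{A}
If $\ch\kk\ne2$, then $A\cong B_{2n,0}$. In particular,
\[
\Hilb(A;t)=\frac1{(1-t)^n}\sum_{\pi\in\M_n}t^{\ell(\pi)}.
\]
\end{prop}

\begin{proof}
Here $H=1$. For $1\le i\le n$, the coefficient of $x^{2n-i}$ in $G^2$ is $2b_i$ plus a polynomial in $b_1,\dots,b_{i-1}$. So the corresponding relations in $F=G^2$ express $b_1,\dots,b_n$ as polynomials in the $z_i$. Hence $B_{2n,0}$ is generated by the $z_i$. By Proposition~\ref{B}, it is the image of $\kk[z_1,\dots,z_{2n}]$ in $\prod_\pi P_\pi$, and this image is $A$.
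\end{proof}

\section{Classes of matchings and upper sets}\label{classes}

Throughout this section $\ch\kk\ne2$. For a polynomial $f$, we write $f|_\pi$ for its image in $P_\pi$.

\subsection{A divisibility lemma}

\begin{lem}\label{div}
Suppose that $\tau$ is obtained from $\pi$ by one move. Let $\delta$ be the factor of $D_\pi$ given by the two chords that are replaced. Then $f|_\pi$ and $f|_\tau$ agree on the hyperplane $\delta=0$ of $L_\pi$. In particular, if $f|_\tau=0$ for every $\tau$ obtained from $\pi$ by one move, then $D_\pi$ divides $f|_\pi$.
\end{lem}

\begin{proof}
On this hyperplane the four coordinates involved in the move are equal, so it is contained in $L_\tau$. The factors of $D_\pi$ are pairwise nonproportional linear forms in $P_\pi$, which gives the last statement.
\end{proof}

\begin{lem}\label{zero}
Let $f\in A$ be homogeneous of degree $d$. If $f|_\sigma=0$ whenever $\ell(\sigma)\le d$, then $f=0$.
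\end{lem}

\begin{proof}
Otherwise, choose $\sigma$ with $f|_\sigma\ne0$ and $\ell(\sigma)$ minimal. By Lemmas~\ref{cut} and~\ref{div}, $D_\sigma$ divides $f|_\sigma$. So $\ell(\sigma)\le d$, a contradiction.
\end{proof}

Let $U$ be an upper set, and list its elements as $\pi_1,\dots,\pi_r$ with $\ell$ weakly increasing. Let $J_s\subset A_U$ be the ideal of elements vanishing on $L_{\pi_1},\dots,L_{\pi_{s-1}}$, so that $J_1=A_U$ and $J_{r+1}=0$. A move applied to $\pi_s$ gives an earlier element of the list. By Lemma~\ref{div}, restriction to $L_{\pi_s}$ therefore gives a graded injection
\begin{equation}\label{inj}
J_s/J_{s+1}\hookrightarrow D_{\pi_s}P_{\pi_s}.
\end{equation}
We will see that it is always onto.

\subsection{Proof of Theorem~\ref{schubert}}

Take $U=\M_n$ in \eqref{inj}. The Hilbert series of the right-hand side is $t^{\ell(\pi_s)}/(1-t)^n$. By Proposition~\ref{A}, the sum of these series over $s$ equals $\Hilb(A;t)$. Hence every map \eqref{inj} is bijective.

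Given $\pi$, choose a list in which $\pi$ is the last of the matchings with its value of $\ell$. We obtain a homogeneous $S_\pi$ of degree $\ell(\pi)$ such that
\begin{equation}\label{char}
S_\pi|_\pi=D_\pi,\qquad S_\pi|_\sigma=0\quad\text{if }\sigma\ne\pi\text{ and }\ell(\sigma)\le\ell(\pi).
\end{equation}
By Lemma~\ref{zero}, these conditions determine $S_\pi$. They are implied by the conditions in the theorem, so uniqueness follows.

Suppose now that $S_\pi|_\sigma\ne0$ for some $\sigma\not\le\pi$, and choose such a $\sigma$ with $\ell(\sigma)$ minimal. If $\tau$ is obtained from $\sigma$ by a move, then $\tau\not\le\pi$ and $\ell(\tau)<\ell(\sigma)$, so $S_\pi|_\tau=0$. By Lemma~\ref{div}, $D_\sigma$ divides $S_\pi|_\sigma$. Hence $\ell(\sigma)\le\ell(\pi)$, which contradicts \eqref{char}.

It remains to prove \eqref{chev}. Let $\ell(\sigma)=\ell(\pi)+1$. Distinct moves applied to $\sigma$ give distinct matchings $\tau$, all with $\ell(\tau)\le\ell(\pi)$. If none of them is $\pi$, then $D_\sigma$ divides $S_\pi|_\sigma$, so $S_\pi|_\sigma=0$ for degree reasons.

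Suppose that one move gives $\pi$, and let $\delta$ be the corresponding factor of $D_\sigma$. All the other factors divide $S_\pi|_\sigma$, so $S_\pi|_\sigma=\varepsilon D_\sigma/\delta$ with $\varepsilon\in\kk$. On the hyperplane $\delta=0$ of $L_\sigma$, this polynomial agrees with $D_\pi$. By the last statement of Lemma~\ref{cut}, $D_\sigma/\delta$ and $D_\pi$ restrict there to the same product of nonzero linear forms, up to sign. Hence $\varepsilon=\pm1$. Finally, $(z_i-z_j)|_\sigma$ is $\pm\delta$ if the move creates the chord $ij$, and is $0$ otherwise.

With the signs chosen in this way, the two sides of \eqref{chev} agree on $L_\sigma$ whenever $\ell(\sigma)=\ell(\pi)+1$. Both vanish on $L_\sigma$ whenever $\ell(\sigma)\le\ell(\pi)$. They are therefore equal by Lemma~\ref{zero}.\qed

\begin{example}
For $n=2$ we have
\[
S_{13,24}=1,\qquad S_{12,34}=\tfrac12(z_1+z_2-z_3-z_4),\qquad S_{14,23}=\tfrac12(z_1+z_4-z_2-z_3).
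\]
The rule \eqref{chev} reads $z_1-z_3=S_{12,34}+S_{14,23}$ and $z_2-z_4=S_{12,34}-S_{14,23}$.
\end{example}

\subsection{Upper sets}

\begin{thm}[Theorem~\ref{main} in the introduction]
For every nonempty upper set $U$, the ring $A_U$ is Cohen--Macaulay of dimension $n$, with Hilbert series $(1-t)^{-n}\sum_{\pi\in U}t^{\ell(\pi)}$.
\end{thm}

\begin{proof}
By \eqref{char}, the image of $S_{\pi_s}$ in $A_U$ lies in $J_s$ and restricts to $D_{\pi_s}$ on $L_{\pi_s}$. The map \eqref{inj} is linear over $\kk[z_1,\dots,z_{2n}]$, so it is onto.

Thus $A_U$ has a filtration whose successive quotients are the rings $P_\pi$, for $\pi\in U$, with degrees raised by $\ell(\pi)$. This gives the dimension and the Hilbert series. Each quotient has depth $n$, and the depth of an extension is at least the smaller of the two depths \cite[Proposition 1.2.9]{BH}. So $A_U$ has depth $n$.
\end{proof}

\section{Equations and dependence on the characteristic}\label{equations}

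We prove the four parts of Theorem~\ref{eqs}. The Cohen--Macaulay property of $A$ then follows from Theorem~\ref{main} when $p\ne2$, and from the proof of part (4) when $p=2$.

\subsection{Characteristic other than $2$}

Part (1) is Proposition~\ref{A}, after eliminating $b_1,\dots,b_n$. Note that the elements $G(z_i)$ have degree $n$, while the nonzero coefficients of $F-G^2$ have degrees between $n+1$ and $2n$.

For part (2), we work modulo $G(z_1),\dots,G(z_{2n})$ and show that $F=G^2$. Write $G=(x-z_i)G_i$ and $W=\sum_iG_i$, so that $\deg W\le n-1$. Denoting the derivative by $\partial$, we have
\[
G\,\partial F=\sum_i G\,\frac{F}{x-z_i}=FW.
\]
Let $\Phi$ be the square root of $F$ with leading term $x^n$, as a Laurent series in $x^{-1}$. Then $\Phi=G+E$ with $E=\sum_{j\ge1}c_jx^{-j}$. The series $\Phi$ is invertible, so $2G\,\partial\Phi=W\Phi$. Equivalently,
\[
G\,(2\,\partial G-W)=WE-2G\,\partial E .
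\]
The right-hand side is $O(x^{n-2})$, and $G$ is monic of degree $n$. Hence $W=2\,\partial G$ and $E\,\partial G=G\,\partial E$.

If $c_1=\dots=c_{j-1}=0$, the coefficient of $x^{n-j-1}$ in the last identity gives $(n+j)c_j=0$. When $p=0$ or $p>2n$, we deduce that $c_1=\dots=c_n=0$. The polynomial $F-G^2=2GE+E^2$ is then $O(x^{-1})$, so it is zero.

For part (3), consider the point $(0,\dots,0,1)$, which lies on no $L_\pi$. At this point $\Phi=x^n(1-x^{-1})^{1/2}$, and
\[
G(0)=-\frac{C_{n-1}}{2^{2n-1}},\qquad G(1)=\frac1{4^n}\binom{2n}n=\frac{(2n-1)\,C_{n-1}}{2^{2n-1}}.
\]
If $p$ divides $C_{n-1}$, all the $G(z_i)$ vanish at this point, so they do not generate $I$. By part (1), they span the component of $I$ of degree $n$. This proves (3).

\begin{example}
Take $n=4$, so that $C_3=5$. The Hilbert series of $A$ is the same in characteristics $0$ and $5$. The ideal is generated by quartics in the first case, but not in the second.
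\end{example}

\subsection{Characteristic $2$}

We may assume that $\kk$ is algebraically closed. Let $I'=(e_1,e_3,\dots,e_{2n-1})$. On $L_\pi$ the polynomial $F$ is a square, so it involves only even powers of $x$. Hence $I'\subset I$. Conversely, at a common zero of $I'$ the polynomial $F$ is a square, so its roots can be matched in equal pairs.

Thus $I'$ and $I$ have the same zero set, which has codimension $n$. It follows that $I'$ is a complete intersection, so it is Cohen--Macaulay and unmixed, of degree $1\cdot3\cdots(2n-1)$. This degree equals the number of components $L_\pi$. Each component therefore has multiplicity one, and $I'=I$. This proves (4) and completes the proof of Theorem~\ref{eqs}.\qed

\section{Open problems}\label{open}

We end with three questions.\\

\noindent{\bf Problem 1.} Let $\kk=\mathbb C$, and let $\theta_1,\dots,\theta_n$ be general linear forms. By the filtration of Section~\ref{classes}, the classes $S_\pi$ with $\pi\in U$ form a basis of $A_U/(\theta_1,\dots,\theta_n)$. Modulo the $\theta_i$, any linear form is a combination of the differences $z_i-z_j$ over the chords of a given $\pi$. So by \eqref{chev}, multiplication by a linear form acts along the cover relations of $U$.

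Does a general linear form have maximal rank in each degree when $U=\M_n$ or $U=EP_n$? By the argument of Stanley \cite{Sta}, a positive answer would imply that $U$ is rank-unimodal and Sperner. For $EP_n$ it would thus prove the conjecture of Alman, Lian and Tran.\\

\noindent{\bf Problem 2.} For which odd primes does $A$ have the same Betti numbers as in characteristic zero? Theorem~\ref{eqs} excludes the divisors of $C_{n-1}$.\\

\noindent{\bf Problem 3.} The theorem of \cite{EGL} also covers set partitions into blocks of a fixed size $m\ge3$. Is there an order on these set partitions for which Theorems~\ref{main} and~\ref{schubert} have analogs?

\end{document}
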